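\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Euler characteristics of local systems on $\CM_2$ from three rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By evaluating one integral in two ways, we express the Euler characteristic
of any local system on the moduli space of hyperelliptic curves through
three eigenvalue multiplicities. In genus $2$, this gives a short proof of
Getzler's formula for the local systems $S^k\VV\otimes S^\ell\Lambda^2\VV$.
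\end{abstract}

\maketitle

\section{Introduction}

Let $\CH_g$ be the moduli stack of smooth hyperelliptic curves of genus
$g\ge2$, so that $\CH_2=\CM_2$, and let $\VV$ be the local system with fibre
$H^1(C,\C)$ at the curve $C$. Getzler \cite{Getzler} determined the series
$$
f_2(u,v) = \sum_{k,\ell=0}^\infty u^kv^\ell\, e_2(1^k2^\ell) , \qquad
e_2(1^k2^\ell) = e\bigl(\CM_2,S^k\VV\otimes S^\ell\Lambda^2\VV\bigr) .
$$
We derive his result from a formula which holds for every local system $\WW$
on $\CH_g$.

The formula involves the three curves
$$
Y_{2g+2}\colon z^2=x^{2g+2}+1 , \qquad
Y_{2g+1}\colon z^2=x^{2g+1}+1 , \qquad
Y_{2g}\colon z^2=x(x^{2g}+1) .
$$
The rotation $x\mapsto e^{2\pi i/N}x$ has two lifts to $Y_N$, which differ by
the hyperelliptic involution $\sigma$. It therefore acts on the
$\sigma$-invariant part of the fibre of $\WW$ at $Y_N$. Writing $m_N^\pm$ for
the multiplicity of the eigenvalue $\pm1$ in this action, we prove that
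\begin{equation} \label{three}
e(\CH_g,\WW) = m^+_{2g+1} - \tfrac12\bigl( m^-_{2g+2} + m^-_{2g} \bigr) .
\end{equation}

Elliptic curves show why one might expect such an answer. Away from $Y_3$ and
$Y_2$, their only automorphisms are $1$ and $\sigma$, and the invariants in a
fibre of a local system $\WW$ on $\CM_{1,1}$ have dimension $m_2^++m_2^-$.
The complement of these two points in the $j$-line has Euler characteristic
$-1$, so
$$
e(\CM_{1,1},\WW) = -(m_2^++m_2^-) + m_3^+ + m_2^+ = m_3^+ - m_2^- .
$$
Here the moduli space is a quotient by $\C^\times$, and all automorphism
groups are cyclic. In higher genus, $\C^\times$ is replaced by $\PGL(2,\C)$.
We return to $\C^\times$ by marking an ordered pair of distinct points on the
line $C/\sigma$. This doubles the Euler characteristic of every local system,
whatever the automorphism groups may be. The marked space falls into four
pieces, according to which of the marked points are branch points, and each
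piece contributes one multiplicity to twice the right-hand side of
\eqref{three}.

Getzler's proof uses Bolza's seven strata of $\CM_2$, the invariant theory of
binary sextics and the McKay correspondence. Bini and van der Geer \cite{BG}
treat $\CH_3$ with eleven strata, and Gorsky \cite{G1} handles the genus $2$
strata without invariant theory. Another method, which goes back to Brown
\cite{Brown} and to Harer and Zagier \cite{HZ}, sums over types of
automorphisms instead of automorphism groups. Gorsky uses it to find the
$S_n$-equivariant Euler characteristics of $\CH_{g,n}$ \cite{G2} and
$\CM_{g,n}$ \cite{G3}, and these also determine $f_2$.

The closest work to ours is \cite{G2}, where the automorphisms of
hyperelliptic curves are divided into nine families and an orbifold Euler
characteristic is found for each. Formula \eqref{three} can be recovered by
regrouping those numbers, and the fixed point count in our
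Lemma~\ref{polynomials} is that of \cite[Lemmas 2 and 3]{G2}. What we add is
the marking of two points, which makes it unnecessary to list either
automorphism groups or automorphisms. The idea behind it, passing from a
group $G$ to a maximal torus $T$ at the cost of a factor $e(G/T)$, is
familiar from Weyl's integration formula.

Sections 2 and 3 prove \eqref{three}, and Section 4 reads off $f_2(u,v)$.
Section 5, which is not part of the proof, compares the answer with the
tables of \cite{Getzler}.

We work over $\C$, and all local systems and representations have finite
rank. We put $\eps_N=e^{2\pi i/N}$ and $\mu_N=\langle\eps_N\rangle$. If a
group $\Gamma$ acts on $X$, then $\Gamma_x$ is the stabilizer of $x\in X$ and
$X^\gamma$ is the fixed locus of $\gamma\in\Gamma$.

\section{Euler integrals and finite group actions}

The Euler integral of a constructible function $\phi$ on a variety $X$ is
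$\int_X\phi=\sum_c c\,e(\phi^{-1}(c))$. It is linear in $\phi$ and additive
in $X$, and has the following standard properties
\cite[Section 4.1]{Dimca}.
\begin{enumerate}
\item[(a)] If $\CF$ is a constructible sheaf of complex vector spaces on $X$,
then $e(X,\CF)=\int_X\dim\CF_x$.
\item[(b)] If $p\colon X\to X'$ is a morphism, then
$y\mapsto\int_{p^{-1}(y)}\phi$ is a constructible function on $X'$ with
integral $\int_X\phi$. In particular, bijective morphisms preserve integrals,
and $e(X)=d\,e(X')$ if every fibre of $p$ consists of $d$ points.
\end{enumerate}
We need a weighted form of Burnside's lemma, and two examples of it.

\begin{lemma} \label{Burnside}
Let $\Gamma$ be a finite group acting on a quasi-projective variety $X$, and
let $W$ be a representation of $\Gamma$. Then
$$
\int_{X/\Gamma} \dim W^{\Gamma_x} = \frac{1}{|\Gamma|}
\sum_{\gamma\in\Gamma} e(X^\gamma) \tr(\gamma|W) .
$$
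\end{lemma}
\begin{proof}
The right-hand side is the integral over $X$ of the function
$$
x \longmapsto \frac{1}{|\Gamma|}\sum_{\gamma\in\Gamma_x}\tr(\gamma|W)
= \frac{|\Gamma_x|}{|\Gamma|} \dim W^{\Gamma_x} ,
$$
whose sum over the orbit of $x$ is $\dim W^{\Gamma_x}$. Apply (b) to
$X\to X/\Gamma$.
\end{proof}

\subsubsection*{Pairs of points}
Let $F$ be the variety of ordered pairs of distinct points of $\PP^1$.

\begin{lemma} \label{pairs}
If $W$ is a representation of a finite subgroup $\Gamma$ of $\PGL(2,\C)$, then
$$
\int_{F/\Gamma}\dim W^{\Gamma_x}=2\dim W^\Gamma .
$$
\end{lemma}
\begin{proof}
We have $e(F)=4-2=2$. An element $\gamma\ne1$ of finite order has exactly two
fixed points in $\PP^1$, and hence exactly two in $F$. Thus $e(F^\gamma)=2$
for all $\gamma\in\Gamma$, and Lemma~\ref{Burnside} applies.
\end{proof}

\subsubsection*{Squarefree polynomials}
Let $X_N\subset\C^{N-1}$ be the Zariski open set of squarefree polynomials
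$$
h(x) = x^N + a_1x^{N-1} + \dots + a_{N-1}x + 1 .
$$
The group $\mu_N$ acts on $X_N$ by rotating the roots, and fixes $x^N+1$.

\begin{lemma} \label{polynomials}
The fixed locus in $X_N$ of each element of $\mu_N$ is connected. If $W$ is a
representation of $\mu_N$ in which $\eps_N$ has the eigenvalue $\pm1$ with
multiplicity $m^\pm$, then
$$
\int_{X_N/\mu_N} \dim W^{(\mu_N)_h} =
\begin{cases} m^+ , & \text{$N$ odd,} \\ -m^- , & \text{$N$ even.} \end{cases}
$$
\end{lemma}
\begin{proof}
Let $n=\gcd(j,N)$. The polynomials fixed by $\eps_N^j$ are those of the form
$q(x^{N/n})$. As $q(0)\ne0$, such a polynomial is squarefree exactly when $q$
is. The fixed locus is thus a copy of $X_n$, which is connected.

The roots of $q\in X_n$ have $n!$ orderings $(r_1,\dots,r_n)$. The ratios
$r_1/r_n,\dots,r_{n-1}/r_n$ may be any sequence of distinct points of
$\C\setminus\{0,1\}$, and each sequence occurs $n$ times, since the equation
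$r_1\cdots r_n=(-1)^n$ then determines $r_n^n$. Choosing the ratios one at a
time and using (b), we find
$$
n!\,e(X_n) = n\cdot(-1)(-2)\cdots(1-n) , \qquad\text{so}\qquad
e(X_n)=(-1)^{n-1} .
$$
This sign is $1$ if $N$ is odd, and $-(-1)^j$ if $N$ is even. The result now
follows from Lemma~\ref{Burnside}, because
\begin{equation} \label{multiplicity}
m^\pm = \frac1N \sum_{j=0}^{N-1} (\pm1)^j \tr(\eps_N^j|W)
\end{equation}
by orthogonality of characters.
\end{proof}

\section{The Euler characteristic of a local system on $\CH_g$}

Let $G=\PGL(2,\C)$, and let $\CB$ be the affine variety of subsets of $\PP^1$
with $2g+2$ elements. For $B\in\CB$, let $C_B$ be the double cover of $\PP^1$
branched along $B$. The isomorphisms $C_B\to C_{B'}$, taken modulo $\sigma$,
are the elements of $G$ carrying $B$ to $B'$. The group
$G_B=\Aut(C_B)/\langle\sigma\rangle$ is finite, and $\CB/G$ is the coarse
moduli space of $\CH_g$.

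Given a local system $\WW$ on $\CH_g$, let $W_B$ be the $\sigma$-invariant
part of its fibre at $C_B$. Each $\gamma\in G$ induces an isomorphism
$W_B\to W_{\gamma B}$, compatibly with composition. The direct image of $\WW$
on $\CB/G$ is a constructible sheaf with stalks $W_B^{G_B}$. The higher
direct images vanish, since finite groups have no higher cohomology in
characteristic zero. By (a),
\begin{equation} \label{coarse}
e(\CH_g,\WW) = \int_{\CB/G} \dim W_B^{G_B} .
\end{equation}

\begin{theorem} \label{main}
For every $g\ge2$ and every local system $\WW$ on $\CH_g$,
$$
2\,e(\CH_g,\WW) = - m^-_{2g+2} + 2\,m^+_{2g+1} - m^-_{2g} .
$$
\end{theorem}
\begin{proof}
Let $T=\C^\times$ be the subgroup of $G$ fixing $0$ and $\infty$. Its orbits
in $\CB$ all have dimension one, hence are closed, so the orbit space $\CB/T$
is an affine variety. We show that both sides are equal to
$$
I = \int_{\CB/T} \dim W_B^{T_B} .
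$$

\emph{The right-hand side.} Divide $\CB/T$ into four pieces according to the
set $A=B\cap\{0,\infty\}$. Fix $A$, and let $N=2g+2-|A|$. An element $t\in T$
multiplies the product of the points of $B\setminus A$ by $t^N$. Hence each
orbit in this piece contains a set $B(h)=A\cup\{h=0\}$ with $h\in X_N$, and
$tB(h)$ is again of this form exactly when $t\in\mu_N$. Thus $X_N/\mu_N$ maps
bijectively onto the piece, and $T_{B(h)}=(\mu_N)_h$.

Let $W=W_{B(x^N+1)}$, a representation of $\mu_N$. The curve $C_{B(h)}$ has
equation $z^2=x^\delta h(x)$, where $\delta=1$ if $0\in A$ and $\delta=0$
otherwise. For $\zeta\in\mu_N$, the map
$(x,z)\mapsto(\zeta x,\zeta^{\delta/2}z)$ is an automorphism of this family
of curves over the connected base $X_N^\zeta$. An automorphism of a local
system has locally constant trace, so $\tr(\zeta|W_{B(h)})=\tr(\zeta|W)$
whenever $\zeta$ fixes $h$. The integrand of $I$ on this piece is therefore
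the constructible function $\dim W^{(\mu_N)_h}$ of Lemma~\ref{polynomials}.

For $A=\emptyset$, $\{\infty\}$ and $\{0,\infty\}$, the curve $C_{B(x^N+1)}$
is $Y_N$, so these pieces contribute $-m^-_{2g+2}$, $m^+_{2g+1}$ and
$-m^-_{2g}$. The substitution $x\mapsto1/x$ shows that $A=\{0\}$ contributes
the same amount as $A=\{\infty\}$.

\emph{The left-hand side.} We integrate along the fibres of $\CB/T\to\CB/G$.
Fix $B$, let $\Gamma=G_B$, and identify $G/T$ with $F$ by
$\gamma\mapsto(\gamma0,\gamma\infty)$. The map $\gamma\mapsto\gamma^{-1}B$
induces a bijective morphism from $F/\Gamma=\Gamma\backslash G/T$ onto the
fibre over $B$. Moreover, $\gamma$ carries $W_{\gamma^{-1}B}$ to $W_B$, and
conjugates $T_{\gamma^{-1}B}$ to $\Gamma\cap\gamma T\gamma^{-1}$, which is
the stabilizer of $(\gamma0,\gamma\infty)$ in $\Gamma$. By Lemma~\ref{pairs},
the integral over the fibre is $2\dim W_B^{G_B}$. Hence $I=2\,e(\CH_g,\WW)$,
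by (b) and \eqref{coarse}.
\end{proof}

\section{The calculation of $f_2(u,v)$}

\begin{theorem} \label{series}
The generating function of the numbers $e_2(1^k2^\ell)$ is
\begin{align*}
f_2(u,v) ={}& - \frac{1+6u^2+u^4}{120\,(1-u^2)^4(1-v)^6}
+ \frac{4\,(1-u^6)}{5\,(1-u^{10})(1-v)(1-v^5)} \\
&+ \frac{1}{6\,(1+u^2+u^4)(1-v^2)^2(1-v+v^2)}
- \frac{1+3u^2+u^4}{6\,(1+u^2+u^4)^2(1-v)^3(1-v^3)} \\
&+ \frac{1}{12\,(1-u^2)^2(1-v)^2(1+v)^4}
+ \frac{1}{4\,(1+u^4)(1-v^2)(1-v^4)} \\
&- \frac{1}{8\,(1+u^2)^2(1-v)^4(1+v)^2} .
\end{align*}
\end{theorem}
\begin{proof}
Take $g=2$, and lift the rotations to $Y_5$, $Y_6$ and $Y_4$ by
$$
\alpha_5(x,z)=(\eps_5x,z) , \qquad \alpha_6(x,z)=(\eps_6x,z) , \qquad
\alpha_4(x,z)=(\eps_4x,\eps_8z) .
$$
These multiply the holomorphic forms $(dx/z,\,x\,dx/z)$ by
$(\eps_5,\eps_5^2)$, $(\eps_6,\eps_6^2)$ and $(\eps_8,\eps_8^3)$
respectively. The two forms and their complex conjugates are a basis of
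$V=H^1(Y_N,\C)$. So if a power $\tau$ of $\alpha_N$ multiplies the two forms
by $(a,b)$, its eigenvalues are $a^{\pm1},b^{\pm1}$ on $V$, and
$1,1,(ab)^{\pm1},(a/b)^{\pm1}$ on $\Lambda^2V$. Putting
$s(u)=\det(1-u\tau|V)$ and $t(v)=\det(1-v\tau|\Lambda^2V)$, we have
$$
\sum_{k,\ell=0}^\infty u^kv^\ell
\tr\bigl(\tau\big|S^kV\otimes S^\ell\Lambda^2V\bigr) = \frac{1}{s(u)\,t(v)} .
$$
Since $\sigma$ acts on $V$ by $-1$, passing to $\sigma$-invariants replaces
$1/s(u)$ by its even part
$$
E(u)=\frac12\Bigl(\frac1{s(u)}+\frac1{s(-u)}\Bigr) .
$$

By Theorem~\ref{main} and \eqref{multiplicity}, $f_2(u,v)$ is a weighted sum
of the series $E(u)/t(v)$ over the powers $\alpha_N^j$ with $0\le j<N$. The
weight of $\alpha_5^j$ is $1/5$, that of $\alpha_6^j$ is $-(-1)^j/12$, and
that of $\alpha_4^j$ is $-(-1)^j/8$. Collecting the powers which have the
same eigenvalues, we obtain the following table.
$$
\renewcommand{\arraystretch}{1.35}
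\begin{array}{|l|c|c|c|l|l|} \hline
\tau & \text{order} & (a,b) & \text{total weight} & s(u) & t(v) \\ \hline
1 & 1 & (1,1) & \frac15-\frac1{12}-\frac18 & (1-u)^4 & (1-v)^6 \\
\alpha_5,\dots,\alpha_5^4 & 5 & (\eps_5,\eps_5^2) & \frac45 &
(1-u^5)/(1-u) & (1-v)(1-v^5) \\
\alpha_6,\alpha_6^5 & 6 & (\eps_6,\eps_6^2) & \frac16 & 1+u^2+u^4 &
(1-v^2)^2(1-v+v^2) \\
\alpha_6^2,\alpha_6^4 & 3 & (\eps_3,\eps_3^2) & -\frac16 & (1+u+u^2)^2 &
(1-v)^3(1-v^3) \\
\alpha_6^3 & 2 & (-1,1) & \frac1{12} & (1-u^2)^2 & (1-v)^2(1+v)^4 \\
\alpha_4,\alpha_4^3 & 8 & (\eps_8,\eps_8^3) & \frac14 & 1+u^4 &
(1-v^2)(1-v^4) \\
\alpha_4^2 & 4 & (i,-i) & -\frac18 & (1+u^2)^2 & (1-v)^4(1+v)^2 \\ \hline
\end{array}
$$
Its seven rows give the seven terms of the theorem, in order.
\end{proof}

\section{The comparison with Getzler's tables}

Expanding Theorem~\ref{series} gives the values below. They agree with those
in \cite{Getzler}, where they are applied to the equivariant Euler
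characteristic of $\CM_{2,n}$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|} \hline
k,\ell & 0,0 & 2,0 & 0,1 & 4,0 & 2,1 & 0,2 & 6,0 & 4,1 & 2,2 & 0,3 & 10,0
\\ \hline
e_2(1^k2^\ell) & 1 & 0 & 0 & 0 & -1 & 0 & -1 & -1 & -1 & -3 & 1 \\ \hline
\end{array}
$$

The full series is presented in Table~1 of \cite{Getzler} in two parts: a row
for the stratum $\mathsf{C}_{10}$, and a total for the six other strata.
These correspond to the two terms of \eqref{three}. Write $E_d$ for the
function $E(u)$ in the row of order $d$ of our table. The generating function
of $m_5^+$ is
$$
\frac{(1+v+v^2+v^3+v^4)\,E_1+4\,(1-v)^4E_5}{5\,(1-v)^5(1-v^5)} ,
$$
which is Getzler's entry for $\mathsf{C}_{10}$. Over his common denominator,
the generating function of $\frac12(m_6^-+m_4^-)$ is
$$
\frac{R_0+R_1v+\dots+R_{10}v^{10}}{(1-v)^2(1-v^2)^2(1-v^4)(1-v^6)} ,
$$
where $R_{10-j}=R_j$ and
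$$
\begin{pmatrix} R_0\\R_1\\R_2\\R_3\\R_4\\R_5 \end{pmatrix}
= \frac1{24}
\left(\begin{array}{rrrrrr}
5 & -2 & 4 & 3 & -4 & -6 \\
20 & 8 & 4 & 0 & 4 & 12 \\
40 & -16 & -4 & 0 & 4 & 0 \\
60 & 24 & 0 & 0 & 0 & -12 \\
75 & -30 & 0 & -3 & 0 & 6 \\
80 & 32 & -8 & 0 & -8 & 0
\end{array}\right)
\begin{pmatrix} E_1\\E_2\\E_3\\E_4\\E_6\\E_8 \end{pmatrix} .
$$
These are the six rational functions of $u$ printed in his total; for
example,
$$
R_3 = \tfrac52E_1+E_2-\tfrac12E_8
= \frac{3u^8+15u^6+4u^4+15u^2+3}{(1-u^2)^4(1+u^4)} .
$$
In the arXiv version of \cite{Getzler}, the total is printed without its
overall minus sign: it must be subtracted from the entry for
$\mathsf{C}_{10}$. Adding it would give $e_2(1^2)=4$ instead of the value $0$
listed there.

Theorem~\ref{main} may also be checked in genus $3$. For $\WW=S^2\VV$,
$S^4\VV$ and $S^6\VV$, the triple $(m_7^+,m_8^-,m_6^-)$ is $(3,4,4)$,
$(18,18,20)$ and $(66,62,80)$. The resulting Euler characteristics $-1$, $-1$
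and $-5$ are those of \cite[Table~4]{BG}.

\end{document}
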